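\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Nmin}{\mathcal{N}_{\min}}
\newcommand{\Nmax}{\mathcal{N}_{\max}}
\newcommand{\Xs}{X^\star}
\newcommand{\no}[1]{\lVert #1\rVert}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Instance-Optimal Level Set Approximation at Every Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
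We study how many evaluations of a given H\"older function, of any order $\beta>0$, are needed to approximate one of its level sets to accuracy $\e$. We replace the multiscale bound of Bachoc, Cesari and Gerchinovitz by a single packing number, which can be exponentially smaller. We then determine, for every $\beta$ and every dimension $d$, how closely one algorithm can match an algorithm tailored to the function. The optimal ratio is constant if $\beta\le1$, or if $\beta\le2$ and $d\ge2$. It is of order $\log(1/\e)$ if $d\ge2$ and $\beta\in\{6,8,10,\dots\}$. In all other cases it is of order $\log\log(1/\e)$.
\end{abstract}

\section{INTRODUCTION}

Fix a level $a\in\R$ and a function $f$ on $Q=[0,1]^d$. We wish to recover the set $\{f=a\}$ from as few values of $f$ as possible.

\paragraph{Setting: Exact Sequential Queries.}
An algorithm is deterministic. It selects points of $Q$ one at a time and sees the exact value of $f$ at each of them. It knows numbers $\beta,L>0$ such that $f$ belongs to
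\[
\cH_L=\{g\in C^k(Q):[g]\le L\},\qquad
[g]=\max_{|s|=k}\ \sup_{x\ne y}\frac{|\partial^sg(x)-\partial^sg(y)|}{\no{x-y}^{\alpha}},
\]
where $k=\lceil\beta\rceil-1$, $\alpha=\beta-k$, and $\no\cdot$ is the sup-norm. For $\beta\le2$ these are the H\"older and gradient-H\"older classes of \citet{BCGa}. We count queries and ignore computation.

\paragraph{Learning Goal.}
Let $0<\e\le L$. Following \citet{BCGa}, a set $S$ is an \emph{$\e$-approximation} if
\[
\{f=a\}\subseteq S\subseteq\{|f-a|\le\e\}.
\]
Those authors show that the worst-case cost has order $\e^{-d/\beta}$ for $\beta\le2$, and conjecture the same for larger $\beta$. Their main result (their Theorem~2) bounds the cost of their Bisect and Approximate algorithm on an individual $f$ by a sum of packing numbers. It leaves open whether that sum is the true cost of $f$.

To make this question precise, call an algorithm \emph{$L$-certified} if it stops and returns an $\e$-approximation on every function in $\cH_L$. Let $\sigma(A,f,\e)$ be the number of queries that $A$ makes on $f$. Let $\opt_L(f,\e)$ be its minimum over all $L$-certified $A$, including those designed with $f$ in mind. For a fixed $L'=(1+\eta)L$, with $\eta>0$ arbitrarily small, the \emph{optimal competitive ratio} is
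\[
\CR(\e)=\inf_{A\ L\text{-certified}}\ \sup_{f\in\cH_L}\ \frac{\sigma(A,f,\e)}{\opt_{L'}(f,\e)} .
\]
The slack $\eta$ prevents the benchmark from exploiting an equality $[f]=L$, which can determine $f$ from a few values. For all $\beta$ outside a discrete set of rationals, we show that one may instead take $L'=L$ and assume $[f]\le L/(1+\eta)$.

\paragraph{Main Contributions and Outline of the Paper.}
\begin{itemize}
\item Section~\ref{s:hard} gives lower bounds. They show that a bounded ratio is impossible for $\beta>2$, and already for $\beta>1$ when $d=1$.
\item Section~\ref{s:alg} bounds the cost of a greedy algorithm, for every $\beta$, by one packing number with variable radii (Theorem~\ref{t:upper}). Up to constants, this is never worse than the bound of \citet{BCGa}, and it can be exponentially better. Their conjecture is a corollary.
\item Section~\ref{s:single} identifies $\opt_L(f,\e)$, up to constants, with a second packing number (Theorem~\ref{t:opt}). This holds for all $\beta\le2$, and for all larger $\beta$ outside a discrete set of rationals.
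\item Section~\ref{s:ratio} proves our main result (Theorem~\ref{t:main}). For every $\beta>0$ and $d\ge1$, as $\e\to0$,
\begin{equation}\label{e:main}
\CR(\e)\asymp
\begin{cases}
1&\text{if $\beta\le1$, or if $\beta\le2$ and $d\ge2$,}\\
\log(L/\e)&\text{if $d\ge2$ and $\beta\in\{6,8,10,\dots\}$,}\\
\log\log(L/\e)&\text{otherwise.}
\end{cases}
\end{equation}
\end{itemize}
The longer proofs are in the Supplementary Material.

\paragraph{Related Works.}
Level set estimation from noisy values is studied by \citet{Got}, \citet{SJ}, \citet{Mas} and \citet{Cro}, among others, under different models and losses.

The closest instance-wise results concern certified \emph{Lipschitz optimization}. There the cost is governed by $\int(\max f-f+\e)^{-d}$. This is due to \citet{HJL} for $d=1$ and to \citet{BCGb} for all $d$, up to a logarithm that \citet{Zhao} recently removed. Our case $\beta\le1$ is the level set counterpart of these results. For $\beta>1$ the analogous integral gives the wrong order, and we know of no earlier instance-wise characterization. \citet{BD} compare an algorithm with the shortest certificate for nearest points on a Lipschitz curve, and find a logarithmic gap. Costs of order $\log\log(1/\e)$ are classical in univariate root finding \citep{BWW,NRW}, which is the model for our $\log\log$ lower bound.

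Several tools are borrowed. Querying where consistent hypotheses disagree goes back to \citet{CAL}, and our count of such queries resembles the eluder dimension of \citet{RVR}. Lemma~\ref{l:cover} is a variant of well-separated decompositions \citep{CK}. Bump functions, logarithmic cutoffs and Newton polygon arguments are standard.

\paragraph{Additional Notation.}
We write $B(x,t)$ for the closed sup-norm ball, and $\cN(E,t)$ for the largest number of points of $E$ at mutual distances greater than $t$. Let $m=\binom{k+d}{d}$. The positive constants $c,C,\theta$, and those implied by $O(\cdot)$ and $\asymp$, may change from line to line. They depend only on $\beta,d,\eta$ unless stated otherwise. For a finite nonempty set of scales $\cT\subset(0,\infty)$, put
\[
\Lambda(t)=\min_{\tau\in\cT}\max(t/\tau,\tau/t).
\]
In proofs we subtract $a$ and rescale, so that $a=0$ and, unless stated otherwise, $L=1$.

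\section{INHERENT HARDNESS}\label{s:hard}

We first describe when an algorithm is allowed to stop.

\begin{definition}[Ambiguity and certificates]
Let $X\subset Q$ be finite. A function in $\cH_L$ is \emph{consistent} if it equals $f$ on $X$. Let $S(X)$ be the union of the sets $\{g=a\}$ over consistent $g$. A point $y\in S(X)$ is \emph{ambiguous} if $|g'(y)-a|>\e$ for some consistent $g'$. If no point is ambiguous, $X$ is an \emph{$L$-certificate} for $f$.
\end{definition}

If $X$ is a certificate, then $S(X)$ is an $\e$-approximation for every consistent function. Conversely, a certified algorithm runs identically on all consistent functions, so its queries form a certificate. Hence $\opt_L(f,\e)$ is the smallest size of an $L$-certificate: an algorithm can query that certificate first, and switch to a general method if some answer differs from that of $f$.

\begin{lemma}\label{l:bump}
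Let $L<L'$, let $X$ be an $L'$-certificate for $f$, and let $g\in\cH_L$ equal $f$ on $X$. Then, for some $c=c(\beta,d)$ and all $y\in Q$,
\[
|g(y)-a|+\e\ge c\,(L'-L)\dist(y,X)^\beta .
\]
\end{lemma}

\begin{proof}
Let $t=\dist(y,X)>0$. Fix $\psi\in C_c^\infty((-1,1)^d)$ with $\psi(0)=1$. The function $g+b\,\psi((\cdot-y)/t)$ equals $f$ on $X$, and its seminorm is at most $L+C|b|t^{-\beta}$. If the inequality failed with $c$ small, both $b=-g(y)$ and $b=2\e-g(y)$ would give functions in $\cH_{L'}$. Then $y$ would be ambiguous.
\end{proof}

In particular, $X$ covers $\{f=a\}$ at a scale of order $\e^{1/\beta}$. If $\min f<a<\max f$, then $\cN(\{f=a\},t)\ge c_ft^{-(d-1)}$ by Theorem~1 of \citet{BCGa}. So \emph{each} such $f\in\cH_L$ costs at least a multiple of $\e^{-(d-1)/\beta}$ queries.

The next result concerns isolated points of the level set, which can be cheap to certify but expensive to find.

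\begin{theorem}\label{t:lower}
Suppose that $d=1$ and $\beta>1$, or that $d\ge2$ and $\beta>2$. For all small $\e/L$ and every $L$-certified $A$, there is $f\in\cH_{L/2}$ with
\[
\opt_{L'}(f,\e)\le m\qquad\text{and}\qquad\sigma(A,f,\e)\ge c\log\log(L/\e).
\]
If $d\ge2$ and $\beta\in\{6,8,10,\dots\}$, the same holds with $\log$ in place of $\log\log$.
\end{theorem}

The proof is in Section~\ref{a:lower}. The second part rests on the polynomial
\[
(z_1-u)^\beta+(2-z_1^{\beta-4})(z_2-z_1^2)^2 .
\]
It has degree $\beta-1$, so its seminorm is zero. Yet along a parabola it vanishes to order exactly $\beta$, at a point $u$ that an adversary can move.

\section{THE GREEDY ALGORITHM \& ANALYSIS}\label{s:alg}

Our bounds are expressed through the radius
\[
r(y)=\Bigl(\frac{|f(y)-a|+\e}{L}\Bigr)^{1/\beta}.
\]

\begin{definition}[Packing numbers with variable radii]
Let $\Nmin(f,\e)$ be the largest size of a subset of $Q$ whose distinct points satisfy
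\[
\no{y-y'}\ge\min\{r(y),r(y')\}.
\]
For $\kappa>0$, define $\Nmax^\kappa(f,\e)$ in the same way from the condition $\no{y-y'}\ge\kappa\max\{r(y),r(y')\}$.
\end{definition}

To \emph{probe} $x\in Q$ with width $w\le1/2$ is to query the $m$ points
\[
x+\frac{w}{\max(k,1)}(\pm s_1,\dots,\pm s_d),\qquad s\in\{0,1,\dots\}^d,\ |s|\le k,
\]
where the $i$-th sign is $+$ if $x_i\le1/2$ and $-$ otherwise. A unique polynomial $\widehat P_x$ of degree at most $k$ interpolates $f$ at these points.

\begin{lemma}\label{l:probe}
There are $C_0\ge1$ and $K\ge2$, depending only on $\beta,d$, such that the following hold once $x$ has been probed.
\begin{enumerate}
\item[(i)] $|\partial^s(g-\widehat P_x)(z)|\le C_0L(\no{z-x}+w)^{\beta-|s|}$ for all consistent $g$, $z\in Q$ and $|s|\le k$.
\item[(ii)] If $w\le(\e/L)^{1/\beta}/K$, every ambiguous point $y$ satisfies $r(y)\le K\no{y-x}$.
\end{enumerate}
\end{lemma}

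\begin{proof}
Let $T$ be the Taylor polynomial of degree $k$ of $g$ at $x$. Then $|\partial^s(g-T)(z)|\le C\no{z-x}^{\beta-|s|}$. So $T-\widehat P_x$ is $O(w^\beta)$ at the $m$ points, and by scaling its coefficients of order $j$ at $x$ are $O(w^{\beta-j})$. This gives (i).

If $y$ is ambiguous, (i) bounds both $|f(y)|$ and $\e$ by $2C_0(\no{y-x}+w)^\beta$. Take $K=2(4C_0)^{1/\beta}$, enlarging $C_0$ so that $K\ge2$. Then $r(y)\le\frac K2(\no{y-x}+w)\le\frac K2\no{y-x}+\frac12r(y)$.
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Algorithm 1.} All probes have width $w=(\e/L)^{1/\beta}/K$, and $X$ is the set of points queried so far.
\begin{enumerate}
\item Probe the $2^d$ corners of $Q$.
\item While some point is ambiguous, choose any such point $y$, called a \emph{greedy point}, and probe it. Optionally, probe up to two further points, called \emph{guesses}.
\item Return $S(X)$.
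\end{enumerate}
\end{minipage}}
\end{center}

Guesses are needed only for exceptional values of $\beta$. They are specified in Section~\ref{s:ratio}.

\begin{theorem}\label{t:upper}
For every $\beta>0$, Algorithm~1 is $L$-certified and makes at most $C\,\Nmin(f,\e)$ queries on each $f\in\cH_L$. Moreover, there is an algorithm that is not given $\e$ and whose outputs, for every $\e\le L$, are all $\e$-approximations after $C\,\Nmin(f,\e)$ queries.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:probe}(ii), any two greedy points satisfy
\begin{equation}\label{e:sep}
\no{y-y'}\ge\min\{r(y),r(y')\}/K .
\end{equation}
Since $r\ge\e^{1/\beta}$, the algorithm stops, and it is certified by construction.

Order the greedy points by decreasing radius. Say that $y$ conflicts with a predecessor $y'$ if $\no{y-y'}<r(y)$. By \eqref{e:sep}, $y$ and the predecessors it conflicts with are $r(y)/K$-separated points of $B(y,r(y))$. There are at most $(2K+1)^d$ of them. We can therefore color the points, in this order, with at most $(2K+1)^d$ colors and no conflict within a color. Each color has at most $\Nmin(f,\e)$ points, and each greedy point costs at most $3m$ queries. The last claim is proved in Section~\ref{a:anytime}.
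\end{proof}

In both of its H\"older instances, the bound in Theorem~2 of \citet{BCGa} is at least
\[
\Sigma(f,\e)=\sum_{i\ge0:\ L2^{-\beta i}\ge\e}\cN\bigl(\{|f-a|\le L2^{-\beta i}\},\,2^{-i}\bigr).
\]

\begin{corollary}
We have $\Nmin(f,\e)\le1+C\,\Sigma(f,\e)$. For every $\beta>0$, the worst-case sample complexity over $\cH_L$ is of order $(L/\e)^{d/\beta}$.
\end{corollary}

\begin{proof}
Take a set realizing $\Nmin$. At most one of its points has $r>1$. Those with $2^{-i-1}<r\le2^{-i}$ are $2^{-i-1}$-separated and lie in $\{|f|\le2^{-\beta i}\}$, so their number is at most $C$ times the $i$-th term of $\Sigma$. Also $\Nmin\le(1+\e^{-1/\beta})^d$. For the worst-case lower bound, apply Lemma~\ref{l:bump} to $f\equiv0$.
\end{proof}

The worst-case statement is the conjecture of \citet{BCGa}; it needs only classical interpolation. The gain on individual functions can be exponential. Take $\beta>1$, $L=1$ and $f(z)=a+z_1+\dots+z_d$. Every term of $\Sigma$ is at least $1$, so $\Sigma\ge c\log(1/\e)$. On the other hand, two points of a set realizing $\Nmin$, with norms $t\ge t'$, satisfy $\max(t',\e)\le t^\beta$. Hence $\Nmin=O(\log\log(1/\e))$.

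\section{THE COMPLEXITY OF A SINGLE FUNCTION}\label{s:single}

In this section and the next, $L=1$, $f\in\cH_1$, and $\Xs$ is a $(1+\eta)$-certificate for $f$ of minimal size $N$. We show that $\Xs$ splits $Q$ into $O(N)$ simple pieces.

Call $U\subseteq Q$ \emph{small} if $\diam U\le C\inf_Ur$. By \eqref{e:sep}, a small set contains $O(1)$ greedy points. A \emph{shell} with center $x$ is a set $\{y\in Q:t_1\le\no{y-x}\le t_2\}$. The next two lemmas are proved in Section~\ref{a:struct}.

\begin{lemma}[Gluing]\label{l:glue}
For every $C_1$ there is $R\ge4$, depending on $C_1,\beta,d,\eta$, with the following property. Let $f,g\in\cH_1$ and $x,y\in Q$, with $t=\no{y-x}>0$. Suppose that
\[
|\partial^s(g-f)(z)|\le C_1(\no{z-x}+t/R)^{\beta-|s|}\qquad(z\in Q,\ |s|\le k).
\]
Then some $\tilde g\in\cH_{1+\eta/2}$ equals $g$ at $y$ and equals $f$ outside $\{t/R<\no{z-x}<Rt\}$.
\end{lemma}

\begin{lemma}[Covering]\label{l:cover}
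For $R\ge4$, the cube $Q$ is covered by at most $N$ sets $U$ with $\diam U\le300R^3\dist(U,\Xs)$ and at most $2N$ shells. Each shell has its center $x$ in $\Xs$, and no $z\in\Xs$ satisfies $t_1/R<\no{z-x}<Rt_2$.
\end{lemma}

\begin{proposition}\label{p:struct}
There are constants $R,c_1$ such that $Q$ is covered by $O(N)$ small sets and at most $2N$ shells with $Rw\le t_1\le t_2\le1/2$. In each shell, let $P$ be the Taylor polynomial of degree $k$ of $f$ at the center $x$. Every point $y$ of the shell satisfies the following, where $t=\no{y-x}$.
\begin{enumerate}
\item[(a)] $c_1t^\beta\le|P(y)|\le Cr(y)^\beta$.
\item[(b)] Once Algorithm~1 has probed a point of $B(x,t/R)$, the point $y$ is not ambiguous.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large $C_1=C_1(\beta,d)$, take $R$ from Lemma~\ref{l:glue}, and apply Lemma~\ref{l:cover}. Lemma~\ref{l:bump} gives $r\ge c\dist(\cdot,\Xs)$, so the sets $U$ are small. In a shell, $\dist(y,\Xs)\ge t/2$, and so $r(y)\ge ct$. The parts of a shell where $t\ge1/2$ or $t\le C_2\e^{1/\beta}$, for a large constant $C_2$, are therefore small. We split them off, which ensures $t_1\ge Rw$.

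Taylor's theorem gives $|P(y)|\le|f(y)|+Ct^\beta\le Cr(y)^\beta$. It also lets us apply Lemma~\ref{l:glue} with $g=P$. The resulting $\tilde g$ equals $f$ on $\Xs$, so $|P(y)|+\e\ge ct^\beta$ by Lemma~\ref{l:bump}. As $C_2$ is large, (a) follows.

For (b), suppose that $g,g'\in\cH_1$ show $y$ to be ambiguous after such a probe. By Lemma~\ref{l:probe}(i) and $w\le t/R$, Lemma~\ref{l:glue} applies to both. The glued functions lie in $\cH_{1+\eta}$, equal $f$ on $\Xs$, and keep the values $g(y)$ and $g'(y)$. This contradicts that $\Xs$ is a certificate.
\end{proof}

By (a), each \emph{layer} $\{t_0\le t\le2t_0\}$ of a shell is small. Usually (a) improves by itself, because a polynomial can only grow at certain rational rates.

\begin{lemma}\label{l:generic}
There is a finite set $\cE_{k,d}\subset\mathbb Q$, equal to $\{0,\dots,k\}$ if $d=1$ or $k\le1$, with the following property. If $\beta\notin\cE_{k,d}$, each shell has a set $\cT\ni t_1,t_2$ of $O(1)$ scales such that $r(y)\ge c\,t\,\Lambda(t)^\theta$ throughout the shell.
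\end{lemma}

The proof is in Section~\ref{a:semi}. We call $\beta$ \emph{generic} if $\beta\notin\cE_{k,d}$. All $\beta\le2$ and all irrational $\beta$ are generic, as is every $\beta$ when $d=1$. A bounded interval contains finitely many non-generic values.

\begin{theorem}\label{t:opt}
Let $\beta$ be generic and $0<\kappa\le1/K$. For every $f$ with $[f]\le L/(1+\eta)$,
\[
c\,\Nmax^\kappa(f,\e)\le\opt_L(f,\e)\le m\,\Nmax^\kappa(f,\e),
\]
where $c$ depends only on $\beta,d,\eta,\kappa$. The upper bound holds for all $\beta$ and all $f\in\cH_L$.
\end{theorem}

\begin{proof}
Starting from $Y=\varnothing$, repeatedly add to $Y$ a minimizer of $r$ over the compact set $\{y:\dist(y,Y)\ge\kappa r(y)\}$, until this set is empty. The selected radii are nondecreasing, so $|Y|\le\Nmax^\kappa$. By Lemma~\ref{l:probe}(ii), probing $Y$ leaves no ambiguous point.

For the lower bound, rescale so that $[f]\le1$ and $L=1+\eta$. Defining $r$ with $1$ in place of $L$ only changes $\kappa$ by a constant factor. If now $\e>1$, then $\Nmax^\kappa=O(1)$ and we are done. Otherwise, apply Proposition~\ref{p:struct} and take a set realizing $\Nmax^\kappa$. It has $O(1)$ points in each small set. In a shell, at most one of its points has $\kappa r(y)>2t$, since two such points would be too close. By Lemma~\ref{l:generic}, the others have $\Lambda(t)=O(1)$, so they lie in $O(1)$ layers. The total is $O(N)$.
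\end{proof}

For $\beta\le1$ we have $|r(y)^\beta-r(z)^\beta|\le\no{y-z}^\beta$. So for small $\kappa$, the radius varies by a bounded factor on $B(y,\kappa r(y))$, and comparing volumes turns Theorem~\ref{t:opt} into $\opt_L\asymp1+\int_Qr^{-d}$. For $\beta>1$ and $d\ge2$ this formula is false. For an affine function crossing the level, the integral is $o(\e^{-(d-1)/\beta})$.

\section{THE OPTIMAL COMPETITIVE RATIO}\label{s:ratio}

For non-generic $\beta$, the polynomial $P$ may grow exactly like $t^\beta$ across a long shell. Greedy points may then approach the center only geometrically. We show that the center can still be found quickly, unless $\beta\in\{6,8,\dots\}$. The reason is that at most scales the graph of $P$ is nearly self-similar about the center, and it cannot be self-similar about two different points.

\subsection{Wells and Guesses}

Let $\beta$ be rational. For $x\in Q$, a polynomial $P$ of degree at most $k$, and $h>0$, define the rescaled epigraph
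\[
E_h=\{(z,u)\in\R^d\times\R:\ x+hz\in Q,\ u\ge h^{-\beta}P(x+hz)\}.
\]
Map it into $(-1,1)^{d+1}$ by applying $v\mapsto v/(1+|v|)$ to each coordinate, and add the boundary of that cube. Call the resulting compact set $\widehat E_h$. Let $\Delta(h)$ be the supremum, over $h'\in[h,2h]$, of the Hausdorff distance between $\widehat E_h$ and $\widehat E_{h'}$.

\begin{lemma}\label{l:self}
For all $x,P$ and $0<t_1\le t_2$, there is a set $\cT\ni t_1,t_2$ of $O(1)$ scales such that $\Delta(h)\le C\Lambda(h)^{-\theta}$ for $h\in[t_1,t_2]$.
\end{lemma}

\begin{definition}[Wells]
For $M\ge1$, the pair $(x,P)$ is an \emph{$M$-well at scale $h$} if $\Delta(h)\le1/M$ and
\[
P(z)\ge c_1\no{z-x}^\beta\qquad\text{for all $z\in Q$ with } h/M\le\no{z-x}\le Mh .
\]
Let $y\in Q$ and let $\widehat P$ be a polynomial with $|\widehat P(y)|\le h^\beta$. The pair \emph{fits} $(y,\widehat P,h)$ if $\no{x-y}\le K_1h$ and $|P-\widehat P|\le K_1h^\beta$ on $B(y,h)$.
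\end{definition}

We fix the constant $K_1$ as follows. Let $y$ be a probed point in a shell with center $x$ and Taylor polynomial $P$, and let $h=r(y)$. Then $|\widehat P_y(y)|=|f(y)|\le h^\beta$ and $\no{y-x}+w\le Ch$. By Taylor's theorem and Lemma~\ref{l:probe}(i), $|\partial^s(P-\widehat P_y)(y)|\le Ch^{\beta-|s|}$ for $|s|\le k$. So $(x,P)$ fits $(y,\widehat P_y,h)$ for some $K_1=K_1(\beta,d,\eta)$.

\begin{lemma}[Rigidity]\label{l:rigid}
Let $\beta>2$ be rational and not in $\{6,8,10,\dots\}$. If two $M$-wells $(x,P)$ and $(x',P')$ at scale $h$ fit the same triple $(y,\widehat P,h)$, then $\no{x-x'}\le ChM^{-\theta}$.
\end{lemma}

Lemmas~\ref{l:self} and~\ref{l:rigid} are proved in Section~\ref{a:wells}.

Algorithm~1 makes guesses when $\beta$ is non-generic and not in $\{6,8,\dots\}$. After probing a greedy point $y$, it sets $h=r(y)$. For each of the two signs, it finds the largest integer $M\le1/w$ such that some $M$-well at scale $h$ fits $(y,\pm\widehat P_y,h)$. If there is one, it probes the center of such a well. This rule uses only observed values.

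\subsection{Matching Upper Bounds}

\begin{theorem}\label{t:main}
For all $\beta>0$, $d\ge1$ and $\eta>0$, the optimal competitive ratio satisfies \eqref{e:main}, and Algorithm~1 attains it. For generic $\beta$, the same orders hold when the benchmark is $\opt_L$ and the supremum is over $[f]\le L/(1+\eta)$, for any $\eta\in(0,1]$.
\end{theorem}

\begin{proof}
The unbounded lower bounds are Theorem~\ref{t:lower}. Also $\CR\ge1/m$, because one probe certifies a large constant function. For the upper bounds, Proposition~\ref{p:struct} reduces the task to counting the greedy points in one shell. As before, $t=\no{y-x}$.

When $d\ge2$, the shell is connected. Indeed, for $t\le1/2$ the set $\{y\in Q:\no{y-x}=t\}$ is a union of facets of a box, at least one per coordinate. Facets for different coordinates meet, and a coordinate ray joins the different values of $t$. So by (a), $P$ has constant sign on the shell, and by symmetry we take it positive.

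\emph{The bound $O(\log(1/\e))$.} The shell has $O(\log(1/w))$ layers, and each is small.

\emph{The bound $O(1)$.} If $\beta\le1$, then $P$ is constant. By (a), $|P|\ge c_1t_2^\beta$, so the whole shell is small.

Let $1<\beta\le2$ and $d\ge2$, so that $P$ is affine. Let $\tau=\max_i\min(x_i,1-x_i)$, attained at an index $i$. This is the distance from $x$ to the nearest corner. Put $t_*=\min(\tau,t_2)$. A point $y$ of the shell with $t\le t_*$ lies between the two points obtained by replacing $y_i$ with $x_i\pm t_*$. Both are in the shell, at distance $t_*$ from $x$. Hence $P(y)\ge c_1t_*^\beta$, and this part of the shell is small. The part $\tau\le t\le R\tau$ consists of $O(1)$ layers. The part $t\ge R\tau$ contains no greedy point by (b), because the corners are probed first.

\emph{The bound $O(\log\log(1/\e))$.} Assume that $\beta$ is generic or not in $\{6,8,\dots\}$. Take $\cT$ from Lemma~\ref{l:generic} if $\beta$ is generic, and from Lemma~\ref{l:self} otherwise. Fix a small constant $\gamma\le1/4$ and then a large constant $\Lambda_0$. The scales with $\Lambda(t)<\Lambda_0$ account for $O(1)$ layers. Cover the other scales, from left to right, by intervals
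\[
I=[t_0,\,t_0\lambda^\gamma],\qquad\lambda=\Lambda(t_0)\ge\Lambda_0 .
\]
The quantity $\log\Lambda(t)$ is the distance from $\log t$ to $\log\cT$. Between consecutive intervals it is multiplied by $1+\gamma$ while moving away from a point of $\cT$, and by $1-\gamma$ while approaching one. It stays between $\log\Lambda_0$ and $\log(1/w)$. So $O(\log\log(1/\e))$ intervals suffice. We show that each contains the scales of at most two greedy points.

Let $y$ be the second greedy point of the shell with $t\in I$, and let $h=r(y)$. The first one is within $2t_0\lambda^\gamma$ of $y$. So (a) and Lemma~\ref{l:probe}(ii) give
\[
c\,t_0\le h\le2Kt_0\lambda^\gamma .
\]
For generic $\beta$, Lemma~\ref{l:generic} gives $h\ge c\,t_0\lambda^{(1-\gamma)\theta}$. This is impossible for $\gamma$ small and $\Lambda_0$ large.

For non-generic $\beta$, we have $d\ge2$ and $\beta>2$ rational. The bounds on $h$ give $h\in(t_1,t_2)$ and $\Lambda(h)\ge\lambda^{1/2}$. By (a) and Lemma~\ref{l:self}, $(x,P)$ is an $M$-well at scale $h$ for an integer $M$ with $c\lambda^\theta\le M\le\lambda^{1/2}\le1/w$. It fits $(y,\widehat P_y,h)$. The well selected by the algorithm has a parameter at least $M$, so it is also an $M$-well. By Lemma~\ref{l:rigid}, its center $x'$ satisfies
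\[
\no{x'-x}\le Ct_0\lambda^{\gamma-\theta'}\le t_0/R,
\]
where $\theta'>0$ does not depend on $\gamma$, and we choose $\gamma<\theta'$. The algorithm probes $x'$. By (b), no later greedy point of the shell has $t\in I$.

\emph{The last claim.} For generic $\beta$ and $[f]\le L/(1+\eta)$, apply the upper bound of Theorem~\ref{t:opt} with $2L$, and its lower bound with $L$ and $2^{-1/\beta}\kappa$. This gives $\opt_{2L}\le C\opt_L$, so the upper bounds carry over. The lower bounds carry over because the functions in Theorem~\ref{t:lower} lie in $\cH_{L/2}$ and $\opt_L\le\opt_{L'}$.
\end{proof}

\section{CONCLUSION}

Two packing numbers built from the same radii govern level set approximation. The first bounds the cost of a greedy search, and for generic $\beta$ the second is the cost of the best certificate. For H\"older and gradient-H\"older functions in dimension $d\ge2$, one algorithm is optimal on every instance up to a constant. For higher smoothness no such algorithm exists, and \eqref{e:main} gives the exact order of the loss.

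\paragraph{Future Work.}
For non-generic $\beta$, our $\log\log$ upper bound uses the benchmark $\opt_{L'}$ with $L'>L$. We do not know whether it holds with $L'=L$. We have not treated randomized algorithms or unknown smoothness. Our constants grow at least exponentially with $d$, and we give no efficient implementation of the ambiguity test or of the guesses.

\begin{thebibliography}{99}
\small
\bibitem[Bachoc et~al.(2021a)]{BCGa} F.~Bachoc, T.~Cesari and S.~Gerchinovitz. The sample complexity of level set approximation. \emph{AISTATS}, 2021. arXiv:2010.13405.
\bibitem[Bachoc et~al.(2021b)]{BCGb} F.~Bachoc, T.~Cesari and S.~Gerchinovitz. Instance-dependent bounds for zeroth-order Lipschitz optimization with error certificates. \emph{NeurIPS}, 2021. arXiv:2102.01977.
\bibitem[Baran and Demaine(2003)]{BD} I.~Baran and E.~Demaine. Optimal adaptive algorithms for finding the nearest and farthest point on a parametric black-box curve. arXiv:cs/0307005, 2003.
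\bibitem[Bochnak et~al.(1998)]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem[Brent et~al.(1973)]{BWW} R.~Brent, S.~Winograd and P.~Wolfe. Optimal iterative processes for root-finding. \emph{Numer. Math.}, 20:327--341, 1973.
\bibitem[Callahan and Kosaraju(1995)]{CK} P.~Callahan and S.~R.~Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42, 1995.
\bibitem[Cohn et~al.(1994)]{CAL} D.~Cohn, L.~Atlas and R.~Ladner. Improving generalization with active learning. \emph{Machine Learning}, 15, 1994.
\bibitem[Croci et~al.(2025)]{Cro} M.~Croci, A.-L.~Haji-Ali and I.~Powell. An adaptive sampling algorithm for level-set approximation. arXiv:2509.14896, 2025.
\bibitem[van den Dries(1998)]{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
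\bibitem[Gotovos et~al.(2013)]{Got} A.~Gotovos, N.~Casati, G.~Hitz and A.~Krause. Active learning for level set estimation. \emph{IJCAI}, 2013.
\bibitem[Hansen et~al.(1991)]{HJL} P.~Hansen, B.~Jaumard and S.-H.~Lu. On the number of iterations of Piyavskii's global optimization algorithm. \emph{Math. Oper. Res.}, 16, 1991.
\bibitem[Mason et~al.(2021)]{Mas} B.~Mason, R.~Camilleri, S.~Mukherjee, K.~Jamieson, R.~Nowak and L.~Jain. Nearly optimal algorithms for level set estimation. arXiv:2111.01768, 2021.
\bibitem[Novak et~al.(1995)]{NRW} E.~Novak, K.~Ritter and H.~Wo\'zniakowski. Average-case optimality of a hybrid secant-bisection method. \emph{Math. Comp.}, 64:1517--1539, 1995.
\bibitem[Rockafellar and Wets(1998)]{RW} R.~T.~Rockafellar and R.~Wets. \emph{Variational Analysis}. Springer, 1998.
\bibitem[Russo and Van Roy(2013)]{RVR} D.~Russo and B.~Van Roy. Eluder dimension and the sample complexity of optimistic exploration. \emph{NeurIPS}, 2013.
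\bibitem[Shekhar and Javidi(2019)]{SJ} S.~Shekhar and T.~Javidi. Multiscale Gaussian process level set estimation. arXiv:1902.09682, 2019.
\bibitem[Zhao(2026)]{Zhao} R.~Zhao. The instance-dependent price of certified Lipschitz optimization. arXiv:2612.00986, 2026.
\end{thebibliography}

\appendix
\begin{center}\Large\bfseries Supplementary Material\end{center}

\section{MISSING PROOFS OF SECTION~\ref{s:hard}}\label{a:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For the $\log\log$ bound, let $p=1$ if $d=1$ and $p=2$ if $d\ge2$, so that $p\le k$. For the $\log$ bound, let $p=\beta$. We will fix a large constant $H$ and then a small constant $\omega\le1/8$.

\emph{Univariate functions.} Let $\ell_0=\omega$. Put $\ell_{j+1}=\ell_j^{\beta+1}$ if $p<\beta$, and $\ell_{j+1}=\omega\ell_j$ if $p=\beta$. In both cases $\ell_{j+1}\le\omega\ell_j$. Let $u_0=1/2$ and $u_{j+1}=u_j\pm2\ell_{j+1}$, with signs to be chosen, and let $I_j=[u_j-\ell_j,u_j+\ell_j]$. The two candidates for $I_{j+1}$ are disjoint and lie in $\{|u-u_j|<\ell_j/2\}$.

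Fix a smooth $\vartheta\colon\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Define $\psi_0(u)=(u-u_0)^p$ and
\[
\psi_{j+1}(u)=\psi_j(u)+\vartheta\Bigl(\frac{u-u_j}{\ell_j}\Bigr)\bigl((u-u_{j+1})^p-(u-u_j)^p\bigr).
\]
Then $\psi_j=(u-u_j)^p$ on $I_j$, and $\psi_{j+1}=\psi_j$ outside $I_j$. By scaling, the $j$-th increment has seminorm at most $C\ell_{j+1}\ell_j^{p-1-\beta}$. If $p<\beta$, these bounds sum to at most $C\omega$, so $[\psi_n]\le C\omega$. If $p=\beta$, each bound is $C\omega$. Moreover, the $\beta$-th derivative of the $j$-th increment vanishes outside $I_j\setminus I_{j+1}$, and these sets are disjoint. So $[\psi_n-u^\beta]\le C\omega$.

We claim that $|\psi_n(u)|\ge2^{-p}|u-u_n|^p$, with $\psi_n\ge0$ for even $p$. This is clear on $I_n$ and outside $I_0$. On $I_j\setminus I_{j+1}$, with $j<n$, the value $\psi_n(u)$ is a convex combination of $(u-u_{j+1})^p$ and $(u-u_j)^p$. The latter has positive weight only if $|u-u_j|\ge\ell_j/2$. Each base with positive weight therefore has the sign of $u-u_n$ and at least half its modulus. The claim follows.

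\emph{Multivariate functions.} Let $f_n(z)=H(\psi_n(z_1)+W(z))$, where
\[
W(z)=\sum_{i\ge2}z_i^2\quad\text{if }p<\beta,\qquad
W(z)=(2-z_1^{\beta-4})(z_2-z_1^2)^2+\sum_{i\ge3}z_i^2\quad\text{if }p=\beta .
\]
In the first case $W$ has degree at most $k$, being zero when $d=1$. In the second case $W+z_1^\beta$ has degree at most $k$, because $\beta\ge6$. Hence $[f_n]\le CH\omega$.

Let $x_n=(u_n,0,\dots,0)$ in the first case and $x_n=(u_n,u_n^2,0,\dots,0)$ in the second. Then $f_n(x_n)=0$ and $|f_n(z)|\ge cH\no{z-x_n}^\beta$ on $Q$, with $c$ independent of $H,\omega,n$. Choose $H$ so large that, by Lemma~\ref{l:probe}(ii) for $\cH_{L'}$, one probe at $x_n$ is an $L'$-certificate. Then choose $\omega$ so that $[f_n]\le1/2$.

\emph{The adversary.} It keeps an index $j$, initially $0$, such that no query has its first coordinate in $I_j$. When a new query $z$ has $z_1\in I_j$, it chooses the sign so that $z_1\notin I_{j+1}$ and increments $j$. It answers with the current $f_j$. All earlier answers agree with this function.

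Suppose that $A$ stops after $n$ queries, with final index $j\le n$. (If it never stops, its cost on the functions $f_j$ is unbounded.) The queries form a $1$-certificate $X$ for $f_j\in\cH_{1/2}$. Lemma~\ref{l:bump} gives $\ell_j\le\dist(x_j,X)\le C\e^{1/\beta}$. Since $\ell_j=\omega^{(\beta+1)^j}$ or $\ell_j=\omega^{j+1}$, the two bounds follow.
\end{proof}

\section{MISSING PROOFS OF SECTION~\ref{s:alg}}\label{a:anytime}

\begin{proof}[Proof of the last claim of Theorem~\ref{t:upper}]
The algorithm makes one initial probe and always outputs $S(X)$. This set contains $\{f=0\}$ and only shrinks. For $y\in S(X)$, let $\xi(y)$ be the supremum of $|g(y)|$ over consistent $g$.

There are phases $j\ge1$, with targets $\e_1=1>\e_2>\cdots$ and probe widths $(\e_j/2)^{1/\beta}/K$. In phase $j$, while $\sup\xi>\e_j$, the algorithm probes a point with $\xi(y)>\frac12\sup\xi$. It halts if $S(X)$ is empty at the end of a phase. Let $\e\ge\e_j$. As long as $\sup\xi>\e$, the selected points are ambiguous at accuracy $\e/2$. So the coloring argument shows that phase $j$ reaches $\sup\xi\le\e$ within $C\Nmin(f,\e)$ queries.

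Let $n_j$ be the total number of queries after phase $j$, with $n_0=m$. Choose $\e_{j+1}\le\e_j/2$ so that every consistent $g$ with $\min|g|\le\e_{j+1}$ has $\Nmin(g,\e_{j+1})\ge n_j$. To see that this is possible, note that the consistent functions are equicontinuous, by Lemma~\ref{l:probe}(i) if $k\ge1$ and by definition if $k=0$. Pick $\rho_1=1/2$ and $\rho_{i+1}\le\rho_i/2$ so that they vary by at most $\frac12(\rho_i/2)^\beta$ over a distance $\rho_{i+1}$. Require $\e_{j+1}\le\frac14(\rho_{n_j}/2)^\beta$. Take $y_i\in Q$ at distance $\rho_i$ from a minimizer of $|g|$. For $i<i'\le n_j$, the radii of $g$ satisfy $r(y_{i'})\le\rho_i/2\le\no{y_i-y_{i'}}$, as needed.

If phase $j+1$ starts, then $S(X)\ne\varnothing$, so $\min|f|\le\e_j$. Hence $n_j\le n_{j-1}+C\Nmin(f,\e_j)\le C'\Nmin(f,\e_j)$.

Given $\e$, let $j$ be the first phase with $\e_j\le\e$, or the last phase if the algorithm halts earlier. Accuracy $\e$ is reached within $n_{j-1}+C\Nmin(f,\max(\e,\e_j))$ queries. This is $O(\Nmin(f,\e))$, because $\Nmin$ is nonincreasing in the accuracy parameter.
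\end{proof}

\section{MISSING PROOFS OF SECTION~\ref{s:single}}

\subsection{Gluing and Covering}\label{a:struct}

\begin{proof}[Proof of Lemma~\ref{l:glue}]
Let $R\ge\max(4,d)$, $\omega=1/\log R$, $\rho(z)=\no{z-x}+t/R$ and $u=g-f$. With $\vartheta$ as in Section~\ref{a:lower} and $|\cdot|_2$ the Euclidean norm, set
\[
\chi(z)=\vartheta\Bigl(2\omega\log\frac{|z-x|_2}{|y-x|_2}\Bigr),\qquad\tilde g=f+\chi u .
\]
Then $\chi(y)=1$, and $\chi$ vanishes outside $\{t/R<\no{z-x}<Rt\}$. Also $|\partial^j\chi|\le C\omega\rho^{-|j|}$ for $1\le|j|\le k+1$. Constants in this proof do not depend on $R$.

Let $|s|=k$ and $G=\partial^s(\chi u)-\chi\partial^su$. By the Leibniz rule, $|G|\le C\omega\rho^\alpha$ and $\no{\nabla G}\le C\omega\rho^{\alpha-1}$. Take $z,z'\in Q$ with $\rho(z')\le\rho(z)$. Let $\ell=\no{z-z'}$ and write $\delta F=F(z)-F(z')$. Then
\[
\delta\partial^s\tilde g=(1-\chi(z))\,\delta\partial^sf+\chi(z)\,\delta\partial^sg+\delta\chi\cdot\partial^su(z')+\delta G .
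\]
The first two terms total at most $\ell^\alpha$ in modulus.

If $\ell\le\rho(z')/2$, then $\rho\asymp\rho(z')$ on the segment $[z,z']$. The last two terms are then at most $C\omega\rho(z')^{\alpha-1}\ell\le C\omega\ell^\alpha$. Otherwise $\rho(z)\le3\ell$, so $|\delta G|\le C\omega\ell^\alpha$. Integrating the radial derivative of $\chi$ gives
\[
|\delta\chi\cdot\partial^su(z')|\le C\omega\Bigl(1+\log\frac{\rho(z)}{\rho(z')}\Bigr)\rho(z')^\alpha\le C\omega\rho(z)^\alpha\le C\omega\ell^\alpha .
\]
So $[\tilde g]\le1+C\omega$, which is at most $1+\eta/2$ for large $R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
Call a nonempty $Y\subseteq\Xs$ a cluster if $\diam Y<\dist(Y,\Xs\setminus Y)$, where the distance to the empty set is $\infty$. Two clusters are nested or disjoint, so there are at most $2N$ clusters. To each we attach the shell centered at one of its points, with $t_1=R\diam Y$ and $t_2=\dist(Y,\Xs\setminus Y)/R$. These shells have the required gap and cover $\Xs$.

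Order $\Xs$ so that each $x_j$ is farthest from its predecessors, and let $\delta_j$ be its distance to them, with $\delta_1=\infty$. The $\delta_j$ are nonincreasing. For $j\ge2$ let
\[
U_j=\{y\in Q:\no{y-x_j}\le15R^2\delta_j,\ \dist(y,\Xs)\ge\delta_j/(10R)\}.
\]
These sets satisfy the required diameter bound.

Let $y\in Q$ have $t=\dist(y,\Xs)>0$, and put $Y=\Xs\cap B(y,4Rt)$. Suppose first that $\diam Y\le t/R$. Then all points of $Y$ are at distance between $t$ and $2t$ from $y$, and $\dist(Y,\Xs\setminus Y)\ge2Rt$. So $Y$ is a cluster and $y$ lies in its shell.

Otherwise, two points of $Y$ are more than $t/R$ apart. Every point of $\Xs$ is within $t/(3R)$ of some $x_j$ with $\delta_j>t/(3R)$. So $B(y,5Rt)$ contains two distinct such points $x_i,x_j$, with $i<j$. Then $t/(3R)<\delta_j\le10Rt$, and $y\in U_j$.
\end{proof}

\subsection{Semialgebraic Functions of One Variable}\label{a:semi}

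A set or function has \emph{bounded complexity} if it is a fiber of a semialgebraic set that depends only on $\beta$ and $d$. We use four standard facts \citep{BCR,vdD}.
\begin{itemize}
\item First-order definitions preserve bounded complexity.
\item A semialgebraic family of nonempty sets has a semialgebraic selection.
\item A univariate function $u$ of bounded complexity has $O(1)$ discontinuities, and satisfies $\Pi(t,u(t))=0$ for a nonzero polynomial $\Pi$ of degree at most $D=O(1)$.
\item A semialgebraic function of $M$ that tends to $0$ as $M\to\infty$ is $O(M^{-\theta})$ for some $\theta>0$.
\end{itemize}

\begin{lemma}\label{l:one}
Let $u$ be a real function of bounded complexity on a subset of $(0,\infty)$.
\begin{enumerate}
\item[(i)] There are $O(1)$ scales $\tau$ and $O(1)$ monomials $bt^q$ such that, at each $t$, either $u(t)=0$, or $t\asymp\tau$ for one of the scales, or $|u(t)|\asymp bt^q$ for one of the monomials. The exponents lie in a finite set of rationals that depends only on $D$.
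\item[(ii)] If $u$ maps $(0,\infty)$ into $[-1,1]$, there is a set $\cT$ of $O(1)$ scales such that $u$ oscillates by at most $C\lambda^{-\theta}$ on any interval where $\Lambda\ge\lambda>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\Pi=\sum c_{ij}t^iu^j$. If $u(t)\ne0$, the two largest terms of the vanishing sum $\Pi(t,u(t))$ are within a factor $(D+1)^2$ in modulus. Let their indices be $(i,j)$ and $(i',j')$. If $j=j'$, this determines $t$ up to a constant factor. Otherwise $|u(t)|\asymp bt^q$, where $q=(i'-i)/(j-j')$ and $b$ is determined by the two coefficients.

(ii) Write $\Pi=\sum_it^i\Pi_i(u)$, and let $\pi_i$ be the largest modulus of a coefficient of $\Pi_i$. Let $\cT$ contain $1$, the discontinuities of $u$, and the solutions of $t^i\pi_i=t^{i'}\pi_{i'}>0$ with $i\ne i'$. On an interval $I$ where $\Lambda\ge\lambda$, one term $t^i\pi_i$ exceeds each of the others by a factor at least $\lambda$. So $|\Pi_i|\le C\pi_i/\lambda$ on $u(I)$, which is a subinterval of $[-1,1]$, say of length $\ell$. Lagrange interpolation on it gives $\pi_i\le C\ell^{-D}\pi_i/\lambda$. Hence $\ell\le C\lambda^{-1/D}$.
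\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:generic}]
Let $\mu(t)=\min\{|P(y)|:y\in Q,\ \no{y-x}=t\}$ for $t\in[t_1,t_2]$. Its complexity is bounded in terms of $k,d$ alone. Let $\cE_{k,d}$ be the set of exponents from Lemma~\ref{l:one}(i).

If $d=1$, then $\mu(t)$ is one of the values $\pm P(x\pm t)$. If $k\le1$, the minimum, being positive, is attained at a point with coordinates in $\{0,1,x_i\pm t\}$. In both cases $\mu(t)$ equals one of $O(1)$ polynomials $p(t)$ of degree at most $k$. The proof of Lemma~\ref{l:one}(i), applied to each relation $u-p(t)=0$, then gives exponents in $\{0,\dots,k\}$.

Let $\beta$ be generic. Each monomial can be written as $t^\beta(t/\tau)^{q-\beta}$ with $q\ne\beta$. Let $\cT$ contain these $\tau$, the scales of Lemma~\ref{l:one}(i), and $t_1,t_2$. Recall that $\mu(t)\ge c_1t^\beta$ by Proposition~\ref{p:struct}(a). Where $\mu(t)\asymp t^\beta(t/\tau)^{q-\beta}$, this forces $(t/\tau)^{q-\beta}\ge c$. Hence
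\[
\mu(t)\ge c\,t^\beta\max(t/\tau,\tau/t)^{|q-\beta|}\ge c\,t^\beta\Lambda(t)^\theta .
\]
At the remaining scales $\Lambda(t)=O(1)$, and the same bound holds. Finally, $r(y)^\beta\ge c\,\mu(t)$ by (a).
\end{proof}

\section{MISSING PROOFS OF SECTION~\ref{s:ratio}}\label{a:wells}

\begin{proof}[Proof of Lemma~\ref{l:self}]
For $p\in[-1,1]^{d+1}$, let $F_h(p)=\dist(p,\widehat E_h)\in[0,1]$. This function is $1$-Lipschitz in $p$. It has bounded complexity in $(h,p)$, because $\beta$ is rational. The Hausdorff distance between $\widehat E_h$ and $\widehat E_{h'}$ is $\max_p|F_h(p)-F_{h'}(p)|$. So there is a selection $p(h)$ of bounded complexity such that
\[
\sup_{h'\in[h,2h]}|F_h(p(h))-F_{h'}(p(h))|\ge\Delta(h)/2 .
\]
Apply Lemma~\ref{l:one}(ii) to each coordinate of $p(h)$. Let $\cT_1$ consist of the resulting scales and $t_1,t_2$, and let $\Lambda_1$ be its associated function. For consecutive $\tau<\tau'$ in $\cT_1$, put $p_*=p(\sqrt{\tau\tau'})$. For $h\in(\tau,\tau')$, we have $\Lambda_1\ge\Lambda_1(h)$ between $h$ and $\sqrt{\tau\tau'}$. Hence $\no{p(h)-p_*}\le C\Lambda_1(h)^{-\theta}$.

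Now apply Lemma~\ref{l:one}(ii) to each of the $O(1)$ functions $h\mapsto F_h(p_*)$. Add the resulting scales to $\cT_1$ to obtain $\cT$. If $\Lambda(h)>2$, then $\Lambda\ge\Lambda(h)/2$ on $[h,2h]$, and
\[
\Delta(h)\le4\no{p(h)-p_*}+2\sup_{h'\in[h,2h]}|F_h(p_*)-F_{h'}(p_*)|\le C\Lambda(h)^{-\theta}.
\]
If $\Lambda(h)\le2$, the bound is trivial.
\end{proof}

We recall some facts on epi-convergence \citep[Chapters~4 and~7]{RW}. Lower semicontinuous functions $\phi_n\colon\R^d\to[-\infty,\infty]$ \emph{epi-converge} to $\phi$ if, for every $z$, we have $\liminf\phi_n(z_n)\ge\phi(z)$ for all $z_n\to z$, and $\phi_n(z_n)\to\phi(z)$ for some $z_n\to z$. This is equivalent to set convergence of the epigraphs, and so to Hausdorff convergence of their compactifications $\widehat E$. Every sequence has an epi-convergent subsequence, and the limit is lower semicontinuous.

\begin{proof}[Proof of Lemma~\ref{l:rigid}]
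Let $\Omega(M)$ be the supremum of $\no{x-x'}/h$ over all configurations in the statement, or $0$ if there are none. This is a semialgebraic function of $M$, bounded by $2K_1$. It therefore suffices to prove $\Omega(M)\to0$. Suppose not. Then there are configurations with $M_n\to\infty$ and $(x_n'-x_n)/h_n\to e\ne0$.

\emph{Step 1: the limit is homogeneous about two points.} Let $Q_n=(Q-x_n)/h_n$. Let $\phi_n(z)=h_n^{-\beta}P_n(x_n+h_nz)$ on $Q_n$, and $\phi_n=+\infty$ elsewhere. The polynomials $h_n^{-\beta}(P_n'-P_n)(x_n+h_nz)$ have bounded coefficients, since both wells fit the same triple. Along a subsequence they converge to a polynomial $G$, and $\phi_n$ epi-converges to some $\phi$. The rescaled second wells then epi-converge to
\[
\tilde\phi(z)=(\phi+G)(e+z).
\]
The set $E_{bh}$ is the preimage of $E_h$ under $(z,u)\mapsto(bz,b^\beta u)$. So the definition of a well gives
\[
\phi(bz)=b^\beta\phi(z),\qquad\phi(z)\ge c_1\no z^\beta\qquad(z\ne0),
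\]
first for $b\in[1,2]$ and hence for all $b>0$. The same holds for $\tilde\phi$.

The points $(y_n-x_n)/h_n$ are bounded, and $\phi_n\le1+K_1$ there. So neither $\phi$ nor $\tilde\phi$ is identically $+\infty$. Homogeneity and lower semicontinuity give $\phi(0)<\infty$ and $\tilde\phi(0)<\infty$. Therefore
\[
b_1:=\phi(e)=\tilde\phi(0)-G(e)\qquad\text{and}\qquad b_2:=\tilde\phi(-e)=\phi(0)+G(0)
\]
are less than $+\infty$. Both are positive, since $e\ne0$.

\emph{Step 2: $\beta$ is an even integer.} By the two homogeneities,
\[
\phi(ve)=b_1v^\beta\quad(v>0),\qquad\phi(ve)=b_2(1-v)^\beta-G(ve)\quad(v<1).
\]
The second expression is analytic at $v=0$, so $\beta$ is an integer. By analytic continuation, $\phi(ve)=b_1v^\beta$ also for $v<0$. Positivity forces $\beta$ to be even. Under our hypothesis, only $\beta=4$ remains.

\emph{Step 3: excluding $\beta=4$.} Each $\phi_n$ is now a polynomial of degree at most $3$ on the box $Q_n$. We first find a segment that passes near two points of the ray $\R_+e$ and extends beyond both within $Q_n$.

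Let $V=\{2,4,\dots,2^J\}$ for a large constant $J$. Let $z_n(v)$ be the lexicographically first minimizer of $\phi_n$ on $Q_n\cap B(ve,\omega_n)$, when this set is nonempty. If $\omega_n\to0$ slowly enough, then $z_n(v)\to ve$ and $\phi_n(z_n(v))\to b_1v^4$ for every $v\in V$.

The distances from $z_n(v)$ to the $2d$ facet hyperplanes of $Q_n$ are functions of $v$ whose complexity is bounded independently of $J$ and $n$. Apply Lemma~\ref{l:one}(i) to each. All but $O(1)$ elements of $V$ receive, for each facet, one of $O(1)$ labels: zero or a monomial. For large $J$, two elements $v<v'$ have the same labels. Along a subsequence, this pair does not depend on $n$. For each facet, the two distances are then both zero, or within a factor of each other that is independent of $n$.

Let $\gamma_n$ be the affine map with $\gamma_n(v)=z_n(v)$ and $\gamma_n(v')=z_n(v')$. It follows that $\gamma_n$ maps a fixed interval $I=[v-\delta,v'+\delta]$, with $0<\delta\le1$, into $Q_n$. Also $\gamma_n(u)\to ue$. On $I$, the function
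\[
q_n(u)=\phi_n(\gamma_n(u))-b_1u^4
\]
is a quartic with leading coefficient $-b_1$. It satisfies $\liminf q_n(u)\ge0$ for $u\in I$, and $q_n(v),q_n(v')\to0$.

Divide $q_n$ by the largest modulus of its coefficients, which is at least $b_1$, and pass to a limit $q$. Then $q\ne0$, its coefficient of $u^4$ is nonpositive, and $q\ge0$ on $I$. It vanishes at the interior points $v$ and $v'$, so these zeros are double. Thus $q=b(u-v)^2(u-v')^2$ with $b<0$. This contradicts $q\ge0$ on $I$.
\end{proof}

\end{document}
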